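\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\TB}{{\sf TB}^-}
\newcommand{\USB}{{\sf USB}^-}
\newcommand{\EA}{{\sf EA}}
\newcommand{\Qt}{{\sf Q}^{\sf top}}
\newcommand{\Mod}{{\sf Mod}}
\newcommand{\Ax}{{\sf Ax}}
\newcommand{\occ}{{\sf occ}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\hcon}{{\sf hcon}}
\newcommand{\M}{\mathcal M}
\newcommand{\Ru}{\mathcal R}
\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}

\title{Finitely axiomatized Vaught theories are not Enayat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no consistent, finitely axiomatized Vaught theory interprets itself together with its sentential Tarski biconditionals. This answers a question of Enayat and proves Visser's conjecture, both for sequential theories and in its stronger form. We first show that, when the axioms have bounded complexity, a truth predicate can always be upgraded to a satisfaction predicate. We then exclude the uniform biconditionals by a finitary incompleteness argument. Without Vaughtness, there are counterexamples of arbitrary strength.
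\end{abstract}

\maketitle

\section{Introduction: Enayat's question has an answer}

In January 2014, Ali Enayat asked Albert Visser whether a finitely axiomatized theory can interpret the result of adding to it the biconditionals $B\iff{\sf T}(\gn B)$ for its own sentences $B$. In \cite{V}, Visser calls the theories that interpret this extension \emph{Enayat theories}. He conjectures that no consistent, finitely axiomatized sequential theory is one (Conjectures 1.1 and 3.13). He also conjectures the same for the wider class of Vaught theories (Conjecture 3.7). His main result in this direction, Theorem 8.8, derives the sequential conjecture from a conjectured internal form of the small-is-very-small principle. We prove the wider conjecture unconditionally.

\begin{theorem}\label{main}
No consistent, finitely axiomatized Vaught theory is an Enayat theory.
\end{theorem}

\noindent
Here is the plan. Numbered conjectures and questions are those of \cite{V}.
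\begin{itemize}
\item
In Section~\ref{upgrade}, we consider a Vaught theory with axioms of bounded complexity. If it defines truth for an interpreted Vaught theory, then it defines satisfaction for the same interpretation. This proves Conjecture 6.5 for such theories, and it already settles the sequential case of Enayat's question.
\item
In Section~\ref{vaught}, we show that no consistent, finitely axiomatized Vaught theory interprets itself with a satisfaction predicate. This answers Question 5.15 and completes the proof of Theorem~\ref{main}.
\item
In Section~\ref{examples}, we show that the hypothesis of Visser's Theorem 8.8 is false. We also show that Vaughtness cannot be replaced by any requirement of strength, which answers Question 4.1.
\end{itemize}

For sequential theories and the \emph{uniform} biconditionals, the negative answer is \cite[Corollary 5.13]{V}. {\L}e{\l}yk and Wcis{\l}o \cite{LW} characterize the definability of both kinds of biconditionals by preservation properties. They also show that, over a sequential theory, the sentential biconditionals do not define the uniform ones. So some bound on the axioms is needed in Section~\ref{upgrade}. Gruza and {\L}e{\l}yk \cite[Question 29]{GL} take up Visser's question whether a single sentence can define arithmetical truth without defining the uniform biconditionals. We will see that it cannot. The nearest relative of Section~\ref{vaught} is the theorem of Pakhomov and Visser \cite{PV} that no consistent, finitely axiomatized theory one-dimensionally interprets its extension with predicative comprehension. Their comprehension allows class parameters, which biconditionals do not supply. Recently, Visser \cite[Section 4]{V26} applied a Liar argument to interpretations with a truth predicate, under an invertibility assumption. As far as I know, Enayat's question has remained open even for sequential theories.

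Several ideas are borrowed. That existentially closed models of arithmetic define their standard numbers goes back to Robinson and Hirschfeld; see \cite{HW}. Section~\ref{vaught} adapts the finitary second incompleteness argument of Friedman and Pudl\'ak \cite{P86}. It also uses the observation, familiar from Ferrante and Rackoff \cite{FR}, that pairing gives short descriptions of towers of exponentials.

\section{Basics}

\subsection{Theories and complexity}
Our theories are recursively enumerable and have a finite relational signature. Function symbols are abbreviations. Interpretations are parameter-free. They may be more-dimensional and need not preserve identity. We write $K:V\rhd U$ if $K$ interprets $U$ in $V$. The domain of $K$ is $\delta_K$, and $K(\M)$ is the model of $U$ that $K$ defines in a model $\M$ of $V$. In Sections 2 and 3, we write as if all dimensions were one. In general, the variables should be read as tuples.

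The complexity $\rho(B)$ is the depth of quantifier alternations of $B$; see \cite[Section 2]{SIVS}. The formulas of complexity at most $n$ are closed under $\wedge$, $\vee$ and $\exists$. They have computable prenex forms with at most $n$ quantifier blocks. Passing to a subformula, negating, or prefixing a block of universal quantifiers raises $\rho$ by a bounded amount. So does a fixed translation. A theory is \emph{restricted} if $\rho$ is bounded on its axioms.

\subsection{Vaught theories}
The theory {\sf VS} says, for each $n\geq 0$, that any $n$ objects are precisely the elements of some set. A theory is \emph{Vaught} if it interprets {\sf VS} directly, that is, without relativization and preserving identity. It is \emph{sequential} if it directly interprets the axioms of empty set and adjunction. Vaught theories have Kuratowski pairs, and hence tuples. A tuple need not be unique, but it determines its components.

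Every Vaught theory interprets the Tarski--Mostowski--Robinson theory {\sf R} \cite[Theorem 2.2]{V}. Recall that {\sf R} represents the recursive functions. In each of its models, the values of the numerals form an initial copy of $\mathbb N$, and all other numbers lie above them.

Let $U$ be Vaught and $N:U\rhd{\sf R}$. The formula $\occ(s,j,\vec x)$ says that $s$ contains a tuple $\langle j',\vec x\rangle$, where $j'$ is the same $N$-number as $j$. We write $s(\underline j)=\vec a$ for $\forall\vec x\,(\occ(s,\underline j,\vec x)\iff\vec x=\vec a)$. The complexity of these formulas is bounded independently of $j$ and of the length of $\vec x$. For each $m$, we have
\begin{equation}\label{lists}
U\vdash\forall\vec a_0\dots\forall\vec a_m\,\exists s\,\bigwedge_{j\leq m}s(\underline j)=\vec a_j.
\end{equation}
We need the usual partial satisfaction predicates, but only for standard formulas.

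\begin{lemma}\label{partial}
Let $V$ be Vaught, let $N:V\rhd{\sf R}$, and let $n$ be given.
\begin{enumerate}[a.]
\item
There is a formula ${\sf Sat}_n$ such that, for all $C(v_0,\dots,v_{r-1})$ with $\rho(C)\leq n$,
\[V\vdash\bigwedge_{j<r}s(\underline j)=x_j\to({\sf Sat}_n(\gn C,s)\iff C(\vec x)).\]
\item
For each length of $\vec x$, there is a formula $\cl_n(p,\vec x)$ such that, for all $C(\vec x,\vec z)$ with $\rho(C)\leq n$,
\[V\vdash\forall\vec z\,\exists p\,\forall\vec x\,(\cl_n(p,\vec x)\iff C(\vec x,\vec z)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a): By representability, we may replace $C$ by a prenex form with at most $n$ blocks and a matrix in disjunctive normal form. For the matrix, we say that there is a disjunct all of whose literals hold of the objects assigned by $s$. This is a single formula, since the signature is finite. For an existential block, we say that there is an $s'$ which assigns exactly one object to each free variable of the remaining formula, agrees with $s$ on the variables that were already free, and satisfies the remaining formula. Universal blocks are dual. For a standard code, the quantifiers over disjuncts, literals and variables are bounded by numerals, so they reduce to finite conjunctions and disjunctions. The required $s'$ exist by (\ref{lists}).

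Ad (b): Pack $\vec z$ into one tuple $z$. This turns $C$ into a formula $C'(\vec x,z)$ whose complexity is bounded in terms of $n$. Let $p$ be a pair of $\gn{C'}$ and $z$, and apply (a).
\end{proof}

\subsection{Biconditionals}
Let $N:U\rhd{\sf R}$. The scheme $\TB_N$ consists of the sentences ${\sf T}(\gn B)\iff B$, for $U$-sentences $B$. The scheme $\USB_N$ consists of the sentences $\forall x\,({\sf sat}(x,\gn B)\iff B(x))$, for $U$-formulas $B$ with at most one free variable. Here {\sf T} and {\sf sat} are new and the numerals come from $N$. For Vaught theories, allowing more free variables makes no difference \cite[Theorem 5.2]{V}. The theory $U$ is \emph{$N$-Enayat} if $U\rhd(U+\TB_N)$. For Vaught theories, this does not depend on $N$ \cite[Theorem 3.4]{V}.

Following \cite{V}, we call $K:V\rhd U$ \emph{sententially restricted} if there is an $n$ such that, for every $U$-sentence $B$, the sentence $B^K$ is $V$-equivalent to one of complexity at most $n$. We call $K$ \emph{uniformly restricted} if the same holds for all formulas $B(\vec x)$, with $\vec x$ ranging over $\delta_K$.

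The sentences ${\sf T}(\underline m)$ have bounded complexity. So every interpretation of $U+\TB_N$ yields a sententially restricted interpretation of $U$, whatever the G\"odel numbering.

\section{From sentences to formulas}\label{upgrade}

\subsection{The two restrictions coincide}
We use two standard facts; see \cite[Chapter 8]{H}. A consistent $\forall\exists$-theory $T$ has an existentially closed model. If a universal formula $\chi$ holds of $d$ in such a model, then some existential formula $q$ holds of $d$ and $T\vdash\forall v\,(q(v)\to\chi(v))$.

\begin{theorem}\label{uniform}
Suppose $V$ is restricted and $U$ is Vaught. Then every sententially restricted $K:V\rhd U$ is uniformly restricted.
\end{theorem}

\begin{proof}
Fix $N:U\rhd{\sf R}$. Choose $k$ to bound the complexity of:
\begin{itemize}
\item the axioms of $V$, and suitable equivalents of all sentences $B^K$;
\item $\delta_K$ and the $K$-translations of the atomic formulas;
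\item the $K$-translations of the formulas defining $N$, of the formulas $\occ$, and of the formulas $s(\underline j)=\vec a$.
\end{itemize}
Add a predicate for each subformula of a formula of complexity at most $k$, defining it from the predicates for its immediate subformulas. This gives a recursively enumerable definitional extension of $V$ in a countable signature, which we still call $V$. It is axiomatized by $\forall\exists$-sentences, and all formulas on our list are now atomic. It suffices to show that each $\phi^K$ is equivalent on $\delta_K$ to an $\exists\forall\exists$-formula of the new language.

For a countable $\M\models V$, let $T_\M$ be the set of $\forall\exists$-sentences with parameters that are true in $\M$. Note that $T_\M\vdash V$. Call a $U$-formula $\phi(\vec x)$ \emph{tame} if, for every such $\M$, the theory $T_\M$ proves that $\phi^K$ is equivalent on $\delta_K$ both to an existential and to a universal formula. These formulas may depend on $\M$ and may have parameters in $\M$.

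We show that all formulas are tame. Atomic formulas are tame, and Boolean operations preserve tameness. So let $\phi(\vec x)=\exists y\,\psi(\vec x,y)$, with $\psi$ tame. For each $\M$, there is an existential $X$ with parameters such that
\begin{equation}\label{exform}
T_\M\vdash\forall\vec x\in\delta_K\,(\phi^K(\vec x)\iff X(\vec x)).
\end{equation}
Suppose that the class $P:=\{\vec x\in\delta_K\mid\neg\,\phi^K(\vec x)\}$ has an existential definition $Y$ with parameters in $\M$. Then $\forall\vec x\in\delta_K\,(X\iff\neg\,Y)$ is equivalent to a sentence of $T_\M$, and $\neg\,Y$ is the universal formula we need. Let $W$ extend $V$ with the axioms
\[\forall\vec p\;\neg\,\forall\vec x\,(Y(\vec x,\vec p)\iff\vec x\in P),\qquad\text{for $Y$ existential.}\]
Thus it suffices to show that $W$ is inconsistent.

In the language of $U$, define
\[Z_s:=\{d\in\delta_N\mid\forall j\leq d\;\forall\vec x\,(\occ(s,j,\vec x)\to\neg\,\phi(\vec x))\}.\]
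Let $\Omega$ be the class of $N$-numbers that belong to every $Z_s$ which contains $0$ and is closed under successor. The definition of $\Omega$ has no parameters.

\medskip\noindent
\emph{Claim. Every countable $\M\models W$ has an extension $\M'\models T_\M$ such that $\Omega$ defines the standard numbers in $K(\M')$.}

\medskip
Take $X$ as in (\ref{exform}). The class $P$ is non-empty in $\M$, since the empty class has an existential definition. Let $\vec a_0,\vec a_1,\dots$ enumerate it. With a new constant $s$, put
\[T':=T_\M+\delta_K(s)+\{(s(\underline j)=\vec a_j)^K\mid j\in\omega\}.\]
The new axioms are atomic. By (\ref{lists}), each finite part of $T'$ can be satisfied in $\M$. Let $\M'$ be an existentially closed model of $T'$. It extends $\M$. Since $T_\M$ contains the true universal sentences, each existential sentence with parameters in $\M$ that holds in $\M'$ holds in $\M$.

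By (\ref{exform}), a number $d$ of $K(\M')$ is in $Z_s$ iff it satisfies the universal formula
\[\chi(s,d):=\forall j,\vec x\in\delta_K\,\bigl((j\leq d\wedge\occ(s,j,\vec x))^K\to\neg\,X(\vec x)\bigr).\]
All $\neg\,X(\vec a_j)$ hold in $\M'$, so $Z_s$ contains the standard numbers.

Suppose that $Z_s$ also contains a non-standard $d$. By existential closedness, there is an existential $q(s,v)$, true of $d$, with $T'\vdash\forall v\,(q(s,v)\to\chi(s,v))$. The proof uses finitely many of the atomic axioms about $s$. We conjoin these to $q$. Since $s$ does not occur in $T_\M$, we get
\begin{equation}\label{forced}
T_\M\vdash\forall s\,\forall v\,(q(s,v)\to\chi(s,v)).
\end{equation}
Consider the following existential formula, whose parameters are in $\M$:
\[Y(\vec x):=\vec x\in\delta_K\wedge\exists s,v,j\in\delta_K\,\bigl(q(s,v)\wedge(j\leq v\wedge\occ(s,j,\vec x))^K\bigr).\]
By (\ref{exform}) and (\ref{forced}), it defines a subclass of $P$ in $\M$. Since $d$ lies above all numerals, every $\vec a_j$ satisfies $Y$ in $\M'$, and hence in $\M$. So $Y$ defines $P$ in $\M$, contradicting $\M\models W$. Therefore $Z_s$ consists exactly of the standard numbers, and so does $\Omega$. This proves the Claim.

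\medskip
Let $B$ be an arithmetical sentence, and let $B^\Omega$ be its relativization to $\Omega$. In the situation of the Claim, $B$ is true iff $\M'\models(B^\Omega)^K$. The sentence $(B^\Omega)^K$ is $V$-equivalent to an atomic sentence, so it has the same truth value in $\M$. This holds for every countable model $\M$ of $W$. If $W$ were consistent, we would thus have
\[\mathbb N\models B\quad\Leftrightarrow\quad W\vdash(B^\Omega)^K.\]
But $W$ is recursively enumerable and true arithmetic is not. So $W$ is inconsistent, and all formulas are tame.

It remains to remove the parameters. Fix any $\phi$. By tameness, for each countable $\M\models V$, there are an $\forall\exists$-formula $\pi(\vec p)$, satisfiable in $\M$, and an existential formula $X(\vec x,\vec p)$ such that
\[V\vdash\pi(\vec p)\to\forall\vec x\in\delta_K\,(\phi^K(\vec x)\iff X(\vec x,\vec p)).\]
By compactness, there are finitely many such pairs $\pi_i,X_i$ with $V\vdash\bigvee_i\exists\vec p\,\pi_i(\vec p)$. Then $\phi^K$ is $V$-equivalent on $\delta_K$ to $\bigvee_i\exists\vec p\,(\pi_i(\vec p)\wedge X_i(\vec x,\vec p))$, which has the required form.
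\end{proof}

\subsection{Truth yields satisfaction}

\begin{theorem}\label{four}
Let $V$ be a restricted Vaught theory and let $U$ be Vaught. Let $N:U\rhd{\sf R}$ and $K:V\rhd U$. The following are equivalent.
\begin{enumerate}[a.]
\item $K$ extends to an interpretation of $U+\TB_N$.
\item $K$ is sententially restricted.
\item $K$ is uniformly restricted.
\item $K$ extends to an interpretation of $U+\USB_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (a) implies (b) and that (b) implies (c). To get (a) from (d), define ${\sf T}(y)$ as $\exists x\,{\sf sat}(x,y)$.

From (c) to (d), we use proof search, as in \cite[Theorem 3.11]{V}. Let $n$ witness (c). Given $B(x)$, search for a $V$-proof that $B^K$ is equivalent on $\delta_K$ to some $C$ with $\rho(C)\leq n$, and put $\gamma(\gn B):=\gn C$. Apply Lemma~\ref{partial} with the numbers that $N$ defines inside $K$, and represent $\gamma$ in these numbers. Translate ${\sf sat}(x,y)$ by the closure of
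\[\exists s\,(s(\underline 0)=x\wedge{\sf Sat}_n(\gamma(y),s))\]
under the identity of $K$. On standard codes, this has the required extension.
\end{proof}

\begin{corollary}\label{fujimoto}
Let $U$ be a restricted Vaught theory, let $N:U\rhd{\sf R}$, and let $\alpha$ be a sentence in an expanded signature. If $U+\alpha$ defines a predicate satisfying $\TB_N$, then it defines one satisfying $\USB_N$.
\end{corollary}

\begin{proof}
Take $V:=U+\alpha$ and let $K$ be the identical embedding.
\end{proof}

\noindent
For $U=\EA$, that is, $\mathrm I\Delta_0+{\sf exp}$, this answers the question in \cite{GL}, since $\USB$ defines ${\sf UTB}^-$ \cite[Theorem 5.8]{V}.

\subsection{The sequential case}
Let ${\sf con}_n(U)$ express consistency for proofs that use only axioms with codes at most $n$ and formulas of complexity at most $n$. Put $\mho(U):={\sf S}^1_2+\{{\sf con}_n(U)\mid n\in\omega\}$. The theory $U$ is \emph{reflexive} if $U\rhd\mho(U)$. A \emph{cut} is an initial segment closed under the operations of ${\sf S}^1_2$.

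We recall three facts. First, $\mho(U)\rhd(U+\USB_N)$ \cite[Theorem 5.5]{V}. Second, if $U$ is sequential and $N:U\rhd{\sf S}^1_2$, then $U$ proves each ${\sf con}_n(U)$ on some definable cut of $N$. Third, a consistent, finitely axiomatized sequential theory is not reflexive. The last two are due to Pudl\'ak \cite{P85}; see also \cite[Section 2]{V}.

\begin{corollary}\label{sequential}
Let $V$ be a restricted Vaught theory, let $U$ be sequential, and let $N:U\rhd{\sf S}^1_2$. Then $V\rhd(U+\TB_N)$ iff $V\rhd\mho(U)$.

In particular, a restricted sequential theory is Enayat iff it is reflexive, and no consistent, finitely axiomatized sequential theory is Enayat.
\end{corollary}

\begin{proof}
The first fact gives the direction from right to left. Conversely, Theorem~\ref{uniform} provides a uniformly restricted $K:V\rhd U$. So there is an $n$ such that, for each $U$-definable cut $I$ of $N$, the class $I^K$ is provably of the form $\cl_n(p,\cdot)$. Let $J$ be the intersection of all classes of this form that are cuts of the $N$-numbers inside $K$. Then $J$ is a $V$-definable cut contained in every $I^K$. By the second fact, $J$ interprets $\mho(U)$. For the remaining assertions, take $V=U$ and use the third fact.
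\end{proof}

\section{The Vaught case}\label{vaught}

By Theorem~\ref{uniform}, the following result implies Theorem~\ref{main}.

\begin{theorem}\label{nouniform}
No consistent, finitely axiomatized Vaught theory has a uniformly restricted self-interpretation.
\end{theorem}

We cannot use cuts here. A Vaught theory need not interpret ${\sf S}^1_2$, and we have no useful bound on its proofs of the axioms of {\sf VS}. Instead, we compare two rates. One application of the self-interpretation raises the complexity of a proof by a fixed amount, but it can absorb any prescribed number of explicit definitions. On the other hand, $O(y)$ definitions suffice to verify consistency up to a tower of height $y$.

\subsection{What we fix}
Suppose that $A$ is a consistent, finitely axiomatized Vaught theory and that $K:A\rhd A$ is uniformly restricted.

We may assume that all dimensions are one. Indeed, if {\sf VS} is interpreted in dimension $r$, let $A'$ say that $A$ holds on a class $D$ and that a new relation is a bijection between the universe and $D^r$. Then $A'$ is finitely axiomatized, one-dimensionally Vaught, and mutually interpretable with $A$. Composing $K$ with the two interpretations gives a uniformly restricted self-interpretation of $A'$. Coding tuples by objects makes it one-dimensional and keeps it uniformly restricted.

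By Lemma~\ref{partial}, there are formulas $\cl(p,\vec x)$, one for each arity, such that for all $A$-formulas $\phi$:
\begin{equation}\label{star}
A\vdash\forall\vec z\in\delta_K\,\exists p\,\forall\vec x\,\bigl(\cl(p,\vec x)\iff(\vec x\in\delta_K\wedge\phi^K(\vec x,\vec z))\bigr).
\end{equation}
We say that $p$ \emph{codes} the relation $\cl(p,\cdot)$.

We use a Hilbert calculus. The \emph{size} of a proof is its number of symbols, and its \emph{rank} is the largest complexity of a formula in it. A family of proofs is \emph{cheap} if the ranks are bounded and the sizes are polynomial in the numerical parameters of the family. Put $2_0(x):=x$, $2_{n+1}(x):=2^{2_n(x)}$ and $2_n:=2_n(1)$.

We write $A$, including its identity axioms, as one prenex sentence. The statement $\hcon(A)$ of \emph{Herbrand consistency} says that every finite set of closed instances of its Skolemized matrix is propositionally satisfiable. We use two known facts.
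\begin{enumerate}[F1.]
\item
Translating a proof along a fixed interpretation increases its size polynomially and its rank by at most a constant. We call this constant $\kappa$ in the case of $K$.
\item
There is a $c_0$ such that $\EA$ proves: if $\pi$ is an $A$-proof of $\bot$ of rank at most $r$, and $2_{c_0(r+1)}(\pi)$ exists, then $\neg\,\hcon(A)$.
\end{enumerate}
Fact F2 combines Herbrand's theorem with Buss' bound for cut-elimination \cite{B}. The formalized bound is the one used in \cite[proof of Lemma 7.8]{V}.

\subsection{Coded models}
Let $B$ be a sentence of any finite relational signature. The $A$-sentence $\Mod(B)$ says that there are codes for a non-empty domain, for relations on it, and for a congruence serving as identity, such that the translation of $B$ given by these classes holds.

As in F1, a refutation of $B$ translates into a refutation of $\Mod(B)$. For bounded arities, the bounds do not depend on the number of predicates, since all predicates are translated by $\cl$.

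Fix finitely many formulas with predicate letters, which we call \emph{templates}. A \emph{program of length $\ell$} is a conjunction of $\ell$ successive explicit definitions of new predicates. Each defining formula must be a template whose letters are replaced by predicates of $A$ or by predicates defined earlier.

\begin{lemma}\label{compress}
For each finite set of templates and each $m\geq1$, there is a constant $C$ with the following property. For every program $\Delta$ of length $\ell$, there is an $A$-proof of $\Mod(A\wedge\Delta)$ of rank at most $\kappa\ell/m+C$ and size at most $2_2(C(\ell+1))$.
\end{lemma}

\begin{proof}
Let $B_i$ be the conjunction of $A$ and the first $\min(im,\ell)$ definitions. By (\ref{star}), the structure given by $K$ is coded, so $A\vdash\Mod(B_0)$. We claim that there are cheap $A$-proofs of
\begin{equation}\label{step}
\Mod(B_i)^K\to\Mod(B_{i+1}).
\end{equation}
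The bounds for these proofs may depend on $m$ and on the templates.

Let $\vec p\in\delta_K$ code a model of $B_i$ inside $K$. Unfold the next $m$ definitions, or as many as remain, until only predicates of $B_i$ occur. Then translate them into this coded model. Each new relation is now defined inside $K$ by an $A$-formula with parameters among $\vec p$. So are the domain, the congruence and the old relations. Up to renaming of variables, all these formulas belong to one finite list, which depends only on $m$ and the templates.

Fix proofs of the corresponding finitely many instances of (\ref{star}). Applying them $O(\ell)$ times gives codes, outside $K$, for all the relations. The old axioms hold for the new codes by replacement of equivalent formulas. The new definitions, and the congruence axioms for the new predicates, are verified by copies of finitely many fixed proofs. The $B_i$ have bounded complexity and size polynomial in $\ell$, so the resulting proofs of (\ref{step}) are cheap.

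Given a proof of $\Mod(B_i)$, translate it along $K$ and append the proof of (\ref{step}). For a suitable constant $C_0$, the ranks $r_i$ and sizes $\sigma_i$ of the proofs so obtained satisfy
\[r_{i+1}\leq\max(r_i+\kappa,C_0),\qquad\sigma_{i+1}\leq(\sigma_i+\ell+2)^{C_0}.\]
After $\lceil\ell/m\rceil$ steps, we have the stated bounds.
\end{proof}

\subsection{A G\"odel sentence}
Let $\Qt$ be the following finite theory. Its domain is a discrete linear order with a least element $0$ and a greatest element. It has relations for partial addition and multiplication. These obey the usual recursion equations at $0$ and at each successor, with one side defined iff the other is.

We use $\Delta_0$-formulas in this relational language, with quantifiers bounded by variables. They suffice to describe computations and the graph of exponentiation; see \cite[Chapter V]{HP}. Let $\widetilde n(x)$ say that $x$ is reached from $0$ in $n$ successor steps. These formulas have bounded complexity.

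For a fixed $\Delta_0$-formula $\psi$, calculation gives cheap $\Qt$-proofs of
\begin{equation}\label{calc}
\bigwedge_i\widetilde{n_i}(x_i)\to\psi(\vec x),\qquad\text{whenever $\psi(\vec n)$ is true.}
\end{equation}
There are also cheap proofs of $\bigvee_{i<n}\widetilde i(x)\vee\exists v\leq x\;\widetilde n(v)$. Here the sizes are polynomial in the numbers themselves, and both constructions are available in $\EA$.

By the Recursion Theorem, choose a machine that behaves as follows. On input $y$, it searches through the $A$-proofs in the order of their codes. It halts when it finds one of rank at most $y$ with conclusion $\Mod(\Qt\wedge G_y)$. Here
\begin{align*}
G(u)&:=\exists b\,(b=2_{10}(u)\wedge\forall w\leq b\,\neg\,H(u,w)),\\
G_y&:=\exists u\,(\widetilde y(u)\wedge G(u)),
\end{align*}
and the $\Delta_0$-formula $H(u,w)$ says that $w$ is a halting computation of this machine on input $u$. We use the usual construction, in which the machine first writes down its own program and then carries out the search.

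\begin{lemma}\label{goedel}
There is a $c$ such that $\EA+\hcon(A)$ proves: for all $y$, if $2_{c(y+1)}$ exists, then $G(y)$.
\end{lemma}

\begin{proof}
We reason in $\EA$. Suppose $G(y)$ fails, and take $w\leq2_{10}(y)$ with $H(y,w)$. The computation $w$ contains an $A$-proof of $\Mod(\Qt\wedge G_y)$ of rank at most $y$.

We can also refute $G_y$ in $\Qt$. Assume that $u$ and $b$ witness $G_y$. If $\widetilde i(b)$ for some $i<w$, then (\ref{calc}) refutes $b=2_{10}(u)$. Otherwise, some $v\leq b$ satisfies $\widetilde w(v)$, and (\ref{calc}) gives $H(u,v)$, which is again a contradiction. This refutation is cheap in $y$ and $w$, and it translates into a cheap refutation of $\Mod(\Qt\wedge G_y)$.

Together, these give an $A$-proof of $\bot$ of rank at most $y+c_1$ and with code at most $2_{c_1}(y)$, for a standard constant $c_1$. For a sufficiently large standard $c$, the tower required in F2 is at most $2_{c(y+1)}$. If this number exists, we obtain $\neg\,\hcon(A)$.
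\end{proof}

\noindent
Since $A$ is consistent, it follows that $G(y)$ is true for every $y\in\omega$.

\subsection{Rulers}
We next build long initial segments of arithmetic inside $A$. A \emph{ruler} $\Ru$ consists of three predicates: a class $L$, a linear preorder $\leq$ on $L$, and a ternary relation written $s[l]=x$. We write $\approx$ for the equivalence induced by $\leq$. The \emph{basic axioms} say:
\begin{itemize}
\item
modulo $\approx$, the order is discrete, has endpoints $0$ and $\lambda$, and has at least three elements;
\item
the relation $s[l]=x$ respects $\approx$ in $l$ and is single-valued in $x$.
\end{itemize}
For a predicate $X(l,x,z)$, the sentence $\Ax(\Ru,X)$ consists of the basic axioms and the following two principles, asserted for each $z$ such that $X(l,x,z)$ respects $\approx$ in $l$.
\begin{description}
\item[Minimum]
If some $l\in L$ satisfies $\exists x\,X(l,x,z)$, there is a least such $l$.
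\item[Choice]
If $\forall l\in L\,\exists x\,X(l,x,z)$, then $\exists s\,\forall l\in L\,\exists x\,(s[l]=x\wedge X(l,x,z))$.
\end{description}
Let {\sf Rul} be $A$ plus $\Ax(\Ru,\phi)$ for all formulas $\phi$ of the expanded language. Tuples let us pack several parameters into $z$, together with a tag that selects one of finitely many formulas. Hence, over $A$, any finite number of instances follows from a single instance.

Minimum gives full induction along $L$. Choice gives constant sequences and lets us change a sequence at a given place. So, in {\sf Rul}, we can define partial addition, multiplication, exponentiation and towers on $L$ by saying that there is a sequence recording the recursion. All of this is understood modulo $\approx$. The resulting structure satisfies $\Qt$.

\begin{lemma}\label{sound}
There is a $d$ such that {\sf Rul} proves: for $u\in L$, if $2_{cu+d}$ exists in $L$, then $G(u)$ holds in $L$.
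\end{lemma}

\begin{proof}
By compactness, it suffices to prove $G(u)$ in a model of {\sf Rul} in which $2_{cu+d}$ exists for every standard $d$. Let $E$ consist of the $x\in L$ such that $2_n(x)$ exists for every standard $n$. Then $E$ is an initial segment closed under addition, multiplication and exponentiation, and it inherits bounded induction. So $E\models\EA$. Moreover, $2_{c(u+1)}\in E$.

We check that $E\models\hcon(A)$. Let $A$ be $\forall x_1\exists y_1\dots\forall x_r\exists y_r\,A_0$, with Skolem symbols $f_1,\dots,f_r$. Consider a set of closed instances of $A_0$ coded in $E$. List its terms and their subterms by increasing length. With each $f_j(t_1,\dots,t_j)$, we also list the terms $f_i(t_1,\dots,t_i)$ for $i<j$.

By induction along this list, there is a sequence that assigns objects to the terms in the following way. The value of $f_j(t_1,\dots,t_j)$ witnesses $\exists y_j$ for the values already assigned to the preceding variables, if there is such a witness. All other values are arbitrary. Since $A$ holds, all our instances are true under this assignment. By another induction, the truth values of their atomic subformulas are coded in $E$. This is a satisfying valuation.

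By Lemma~\ref{goedel}, $G(u)$ holds in $E$. Since its matrix is $\Delta_0$, it holds in $L$.
\end{proof}

\begin{lemma}\label{longer}
There are formulas $\Phi(\Ru)$ defining a ruler $\Ru'$, with class $L'$ and top $\lambda'$, and there is a definable map $\iota:L\to L'$, with the following property. The theory {\sf Rul}, with its schemes extended to a new predicate $X$, proves:
\begin{enumerate}[a.]
\item $\Ax(\Ru',X)$;
\item $\iota$ preserves zero and successor, and $2_u<\lambda$ implies $2_{\iota(u)+1}<\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'$ consist of the objects $w$ such that $w[l]$ is defined for all $l<\lambda$. We read $w$ as a binary string. Its digit $w_l$ is $0$ if $w[l]\approx0$, and is $1$ otherwise. Order the strings lexicographically, with higher positions more significant. Choice provides a string with any definable pattern of digits. Together with Minimum, this gives the order axioms.

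Consider a non-empty definable class of strings. By downward induction on $k\leq\lambda$, it has a member whose part at positions $\geq k$ is lexicographically least. For $k=0$, this is Minimum for $L'$.

The sequences of $\Ru'$ are binary trees. A \emph{$w$-path of height $k$ from $t$ to $x$} is a sequence $p$ with $p[k]=t$ and $p[0]=x$ such that, for $l<k$, the object $p[l+1]$ is a pair with $p[l]$ as its component number $w_l$. We put $t[w]'=x$ if there is such a path of height $\lambda$. This relation depends only on the digits of $w$, and it is single-valued by induction on $L$.

To verify Choice, suppose $\forall w\in L'\,\exists x\,X(w,x,z)$. We prove the following by induction on $k\leq\lambda$.
\begin{quote}
For each string $w$ there is a $t$ such that, for each string $v$ agreeing with $w$ at positions $\geq k$, there is a $v$-path of height $k$ from $t$ to some $x$ with $X(v,x,z)$.
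\end{quote}
For $k=0$, take a witness for $w$. For $k+1$, apply the induction hypothesis to the two strings obtained by setting digit $k$ of $w$ to $0$ and to $1$. Take a pair of the two resulting objects, and extend each path by one step. The case $k=\lambda$ is Choice. This proves (a). The same argument works for any formula in place of $X$.

For (b), let $\iota(l)$ be the binary notation of $l$. By induction, $\iota$ is an arithmetical isomorphism onto an initial segment of $L'$. Again by induction, for $l<\lambda$, the string with a single $1$ at position $l$ is $2^{\iota(l)}$. Since $\lambda\geq2$, this string is below $\lambda'$. Now take $l=2_u$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{nouniform}]
The proofs in the last two lemmas use finitely many instances of the schemes, which we can merge. So there are formulas $\Xi(\Ru)$ and $\Psi(\Ru,X)$ such that:
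\begin{enumerate}[i.]
\item
$A+\Ax(\Ru,\Xi(\Ru))$ proves that $L$ satisfies $\Qt$, and proves the conclusion of Lemma~\ref{sound};
\item
$A+\Ax(\Ru,\Psi(\Ru,X))$ proves both conclusions of Lemma~\ref{longer}.
\end{enumerate}
There is also an $A$-definable ruler with $\lambda=2$. Its three $\approx$-classes are the empty sets, the singletons and the remaining objects, and its sequences are triples. For this ruler, $A$ proves $\Ax$ for an arbitrary predicate $X$.

Given $y$, put $h:=cy+d$. Let $\Delta_y$ be the program that makes the following definitions, in this order:
\begin{itemize}
\item $\Ru_0$ is the three-element ruler, and $\Ru_{t+1}:=\Phi(\Ru_t)$ for $t=0,\dots,h-1$;
\item $X_h:=\Xi(\Ru_h)$, and $X_t:=\Psi(\Ru_t,X_{t+1})$ for $t=h-1,\dots,0$;
\item three more predicates name the relation $\approx$, the addition and the multiplication of $\Ru_h$.
\end{itemize}
Its length is $4h+7$, and its templates do not depend on $y$.

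We reason in $A+\Delta_y$. We start with $\Ax(\Ru_0,X_0)$. Using $h$ copies of the fixed proof in (ii), we obtain $\Ax(\Ru_t,X_t)$ for all $t\leq h$. Along the way, Lemma~\ref{longer}(b) gives $\exists u\,(\widetilde t(u)\wedge2_u<\lambda)$ in $\Ru_t$; at stage $t$, we carry the numeral across $\iota$ in $t$ steps. By (i) and (\ref{calc}), the arithmetic of $\Ru_h$ satisfies $\Qt\wedge G_y$.

These proofs are cheap in $y$. The domain and the relations of this arithmetic are predicates of the program. Hence, translating into coded models gives cheap proofs of
\begin{equation}\label{last}
\Mod(A\wedge\Delta_y)\to\Mod(\Qt\wedge G_y).
\end{equation}

The constants $\kappa$, $c$, $d$ and the templates have all been fixed without reference to $m$. Now choose $m>8\kappa c$. By Lemma~\ref{compress} and (\ref{last}), there are $A$-proofs of $\Mod(\Qt\wedge G_y)$ of rank at most $y/2+O(1)$ and size at most $2_2(O(y))$.

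For large $y$, such a proof has rank at most $y$ and code below $2_5(y)$. So our machine halts on input $y$, in time polynomial in $2_5(y)$. For large $y$, its computation has a code below $2_{10}(y)$. Thus $G(y)$ is false. But we saw after Lemma~\ref{goedel} that $G(y)$ is true.
\end{proof}

\section{Two counterexamples}\label{examples}

\subsection{Ramified satisfaction}
Both examples use the same finitely axiomatized sequential theory {\sf RS}. Its language $\mathcal L$ is that of arithmetic, with a constant $z$ and a ternary predicate {\sf S}. Let $B^{[i]}$ result from $B$ by replacing $z$ with $i$, and ${\sf S}(j,x,y)$ with $j<i\wedge{\sf S}(j,x,y)$. We regard every number as the code of an assignment. The axioms are:
\begin{enumerate}[{\sf RS}1.]
\item
$\EA$, and ${\sf S}(i,x,\alpha)\to i<z$.
\item
For all $i<z$, the relation ${\sf S}(i,\cdot,\cdot)$ obeys Tarski's satisfaction clauses for $\mathcal L$, where an atomic formula $B$ is evaluated as $B^{[i]}$.
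\item
For all $i<z$ and all $x$ and $\alpha$, induction on $y$ holds for ${\sf S}(i,x,\alpha[0:=y])$.
\end{enumerate}
For each $m$, recursion on $i<m$ expands $\mathbb N$ to a model of ${\sf RS}+z=\underline m$. By external induction on $B$, we have
\begin{equation}\label{ram}
{\sf RS}\vdash i<z\to\bigl({\sf S}(i,\gn B,\alpha)\iff B^{[i]}(\alpha(0),\dots,\alpha(r-1))\bigr).
\end{equation}
Put $B^D:=B^{[z-1]}$, where $0-1=0$. This translation just discards the top level, so $D:{\sf RS}\rhd{\sf RS}$.

\subsection{The internal small-is-very-small principle}
Conjecture 8.5 asserts that, for each finitely axiomatized sequential $A$ with designated numbers, and for each $n$, there is a cut $I$ with the following property. If $M:A\rhd A$ and $B(x)$ have complexity at most $n$, and $A\vdash(\exists x\in I\,B(x))^M$, then $A\vdash\bigvee_{i\leq m}B(\underline i)^M$ for some $m$. Conjecture B.1 weakens the conclusion to $A\vdash\bigvee_{i\leq m}\bigvee_{0<j\leq k}B(\underline i)^{M^j}$ for some $m$ and $k$.

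\begin{theorem}\label{sivs}
Both conjectures are false.
\end{theorem}

\begin{proof}
Take $A:={\sf RS}$, $M:=D$ and $B(x):=(x=z)$. Let $I$ be any cut. We claim that ${\sf RS}\vdash(z\in I)^D$. If $z=0$, this is trivial. If $z>0$, then (\ref{ram}) and {\sf RS}3 give induction for $I^D$, so $I^D$ contains all numbers. However, in the standard model with $z=m+k+1$, all the sentences $(\underline i=z)^{D^j}$ with $i\leq m$ and $j\leq k$ are false.
\end{proof}

\subsection{Strong Enayat theories}
The example in \cite[Section 4]{V} is decidable and uses a specially designed G\"odel numbering. Neither feature is necessary.

\begin{theorem}\label{strong}
For every consistent theory $W$, there are a consistent, finitely axiomatized $A\rhd W$ and an $N:A\rhd\EA$ such that $A$ is $N$-Enayat for the usual G\"odel numbering.
\end{theorem}

We force $z$ to be non-standard by means of a twisted double cover. The device is related to the parity construction of Cai, F\"urer and Immerman \cite{CFI}.

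\begin{proof}
The theory $A$ has two sorts, coded by unary predicates. The number sort $N$ satisfies ${\sf RS}+{\sf con}(W)$, and therefore interprets $W$. The second sort carries maps $\pi$, $r$, $u$, and there are partial maps $a$, $b$ from $N^2$ into it. The further axioms are as follows.
\begin{enumerate}[1.]
\item
$\pi$ maps the second sort onto $N^2$, and each fibre has exactly two elements.
\item
$r$ and $u$ are commuting injections, with $\pi(rg)=\pi(g)+(1,0)$ and $\pi(ug)=\pi(g)+(0,1)$.
\item
$a$ is a section of $\pi$ over the two axes, with $a(x+1,0)=ra(x,0)$ and $a(0,y+1)=ua(0,y)$.
\item
$b$ is a section over the line $x+y=z$, with $ub(x+1,y)=rb(x,y+1)$ whenever $x+y+1=z$.
\item
$b(z,0)=a(z,0)$ and $b(0,z)\neq a(0,z)$.
\end{enumerate}

By (5), $z>0$. Define $b'$ on the line $x+y=z-1$ by $rb'(x,y)=b(x+1,y)$. By (2) and (4), we also have $ub'(x,y)=b(x,y+1)$. These two equations and (3) give (4) and (5) for $b'$ and $z-1$. So $D$ extends to a self-interpretation of $A$ that replaces $b$ by $b'$. Iterating it, we find $A\vdash z>\underline m$ for all $m$.

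We claim that a model of ${\sf RS}+{\sf con}(W)$ with non-standard $z$ has exactly one expansion to a model of $A$, up to isomorphism. For existence, take $N^2\times\{0,1\}$, and let $r$ and $u$ preserve the last coordinate. Give $a$ last coordinate $0$ everywhere. Give $b(x,y)$ last coordinate $1$ iff $x$ is standard. Axioms (1)--(5) hold. In particular, $A$ is consistent, by compactness.

For uniqueness, divide $N^2$ into \emph{galaxies} of points at standard distance from each other. Call a section over a galaxy \emph{flat} if it commutes with $r$ and $u$. By (2), each element of the cover lies on exactly one flat section. By (3), the restriction of $a$ to a galaxy agrees with a flat section, and by (4) the same holds for $b$. Only the galaxies of $(z,0)$ and $(0,z)$ meet both the axes and the line, and these two are distinct. Over each galaxy, choose a flat section that agrees with $a$ if the galaxy meets the axes, and otherwise with $b$ if it meets the line. Label the chosen elements $0$ and the others $1$. By (5), this yields the expansion described above. The claim follows.

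Suppose that two models of $A$ have elementarily equivalent number sorts. By the Keisler--Shelah theorem, they have ultrapowers with isomorphic number sorts. By the claim, these ultrapowers are isomorphic. So, by compactness, every $A$-sentence $B$ is $A$-equivalent to an $\mathcal L$-sentence $B^\circ$ about the number sort. We can compute $B^\circ$ by proof search. By (\ref{ram}),
\[A\vdash B^D\iff{\sf S}(z-1,\gn{B^\circ},0).\]
Represent the map $\gn B\mapsto\gn{B^\circ}$ in $\EA$, and translate ${\sf T}(x)$ by ${\sf S}(z-1,x^\circ,0)$. This extends $D$ to an interpretation of $A+\TB_N$ in $A$.
\end{proof}

\appendix
\section{Conjectures and questions}

\subsection{What is settled}
\begin{enumerate}[s1.]
\item
Conjectures 1.1, 3.7 and 3.13 are true (Theorem~\ref{main}). So is Conjecture 3.18, which \cite{V} shows to be equivalent to Conjecture 3.7.
\item
Conjecture 6.5 is true for restricted base theories (Corollary~\ref{fujimoto}).
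\item
Conjectures 8.5 and B.1 are false (Theorem~\ref{sivs}).
\item
Question 4.1 has a positive answer (Theorem~\ref{strong}). For consistent theories, Question 5.15 has a negative one (Theorem~\ref{main}).
\end{enumerate}

\subsection{What is not settled here}
\begin{enumerate}[q1.]
\item
Does Corollary~\ref{fujimoto} hold for unrestricted base theories, such as {\sf PA}?
\item
Does Theorem~\ref{main} hold for all theories that interpret {\sf R} and have pairing on their whole domain?
\end{enumerate}

\end{document}
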